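\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfP}{\mathsf{P}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\numberwithin{equation}{section}

\title{A short proof of the formula for the time derivative\\ of the entropic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

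\begin{document}
\maketitle

\begin{abstract}
Conforti and Tamanini proved that the optimal value $\sC_T$ of the Schr\"odinger problem on a weighted Riemannian manifold is $C^1$ and a.e.\ twice differentiable in the time horizon $T$, and that its derivative is minus the energy of the entropic interpolation. We deduce this theorem from two applications of the inequality $\log z\le z-1$. They trap $\sC_S-\sC_T$ between two integrals against the \emph{same} optimal coupling, whose difference is $O(|S-T|^2)$. Thus nothing has to be known about how the optimizers depend on $T$. The argument needs no curvature bound, and it also shows that the energy is locally Lipschitz in $T$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}\label{sec:intro}

The entropic cost $\sC_T(\mu,\nu)$ measures how unlikely it is for a cloud of independent diffusing particles to pass from the distribution $\mu$ to the distribution $\nu$ in time $T$; see \cite{Leonard14} for a survey. Its dependence on $T$ is described by the main theorem of Conforti and Tamanini \cite[Theorem 1.1]{CT21}, who identified its derivative with minus a conserved energy and used this to study the short- and long-time regimes. The purpose of this note is to give an elementary proof of that theorem. We obtain:
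\begin{itemize}
\item All the assertions of \cite[Theorem 1.1]{CT21}, on both the first and the second derivative, from one two-sided inequality (Lemma \ref{lem:sandwich}).
\item At no extra cost, the local Lipschitz continuity of the energy and the removal of the curvature assumption.
\end{itemize}
The applications given in \cite{CT21} are not revisited here.

\subsection{The Schr\"odinger problem}

Let $M$ be a smooth Riemannian manifold, complete, connected and without boundary, and let
\begin{equation}\label{H1}\tag{H1}
\mm=e^{-2U}\mathrm{vol},\qquad U\in C^2(M).
\end{equation}
We write $\sfP_t$ for the semigroup generated by $\sfL=\Delta/2-\nabla U\cdot\nabla$ and $\hp_t(x,y)$ for its kernel with respect to $\mm$. Then $R_{0,T}:=\hp_T\,\mm\otimes\mm$ is the joint distribution at times $0$ and $T$ of the associated diffusion started from $\mm$. In \cite{CT21} it is also assumed that $\mathrm{Ric}+\mathrm{Hess}(2U)$ is bounded below, which we shall not need.

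\paragraph{Assumptions on $\mu$ and $\nu$.} As in \cite[Theorem 1.1]{CT21}, the marginals are probability measures such that
\begin{equation}\label{H2}\tag{H2}
\mu=\rho\mm,\quad \nu=\sigma\mm,\qquad \rho,\sigma\text{ bounded and compactly supported}.
\end{equation}
They are fixed throughout, so we drop them from the notation. The entropic cost is
\begin{equation}\label{eq:cost}
\sC_T:=\inf_{\pi\in\Pi(\mu,\nu)}\cH(\pi\,|\,R_{0,T}),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings, and $\cH(p\,|\,r)$ equals $\int\log(\De p/\De r)\,\De p$ if $p\ll r$ and $+\infty$ otherwise. Every coupling is concentrated on the compact set
\[
K:=\supp(\mu)\times\supp(\nu),
\]
so the entropies are well defined even when $\mm(M)=\infty$. The unique minimizer in \eqref{eq:cost} is denoted by $\pi^T$.

\paragraph{The Benamou--Brenier formulation.} Consider a uniformly bounded family of probability densities $(\bar\rho_t)_{t\in[0,T]}$ and a Borel vector field $(\bar v_t)_{t\in[0,T]}$ with $\int_0^T\!\!\int|\bar v_t|^2\bar\rho_t\,\De\mm\De t<\infty$. The pair is \emph{admissible} if $t\mapsto\bar\rho_t\mm$ is a weakly continuous curve from $\mu$ to $\nu$ and
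\begin{equation}\label{eq:ce}
\int\phi\,(\bar\rho_t-\bar\rho_s)\,\De\mm=\int_s^t\!\!\int\nabla\phi\cdot\bar v_r\,\bar\rho_r\,\De\mm\De r,\qquad\forall\phi\in C_c^\infty(M),\ 0\le s\le t\le T.
\end{equation}
Its action is
\[
\sA(\bar\rho,\bar v):=\int_0^T\!\!\int\Big(\frac12|\bar v_t|^2+\frac18|\nabla\log\bar\rho_t|^2\Big)\bar\rho_t\,\De\mm\De t,
\]
the inner integral being $+\infty$ if $\bar\rho_t$ is not locally Sobolev. It is known \cite{CGP16,GLR17,GT20} that $\sA$ has a unique admissible minimizer $(\bar\rho^T,\bar v^T)$, the \emph{entropic interpolation}, and that
\begin{equation}\label{eq:bb}
\sC_T=\frac12\Big(\cH(\mu\,|\,\mm)+\cH(\nu\,|\,\mm)\Big)+\sA(\bar\rho^T,\bar v^T).
\end{equation}

\paragraph{The energy.} Changing the sign of the second term in the Lagrangian gives the \emph{energy}
\begin{equation}\label{eq:energy}
\sE_T:=\int\Big(\frac12|\bar v^T_t|^2-\frac18|\nabla\log\bar\rho^T_t|^2\Big)\bar\rho^T_t\,\De\mm,\qquad 0<t<T.
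\end{equation}
The integral does not depend on $t$ \cite{Conforti19,GLRT20}. We need not assume this, since it comes out of Lemma \ref{lem:energy}.

\paragraph{Earlier proofs.} The expression for $\frac{\De}{\De T}\sC_T$ is the one predicted by the envelope theorem. In the proofs we know of, most of the effort goes into controlling the optimizer as the parameter varies. In \cite{CT21} one derives locally uniform bounds on the solutions of the Schr\"odinger system, with the help of a Gaussian heat kernel estimate. Their continuity in $T$ follows from weak-$*$ compactness and uniqueness, and is then transferred to the energy and the Fisher information. A further monotonicity argument gives the second derivative (Lemmas 2.1 and 3.3--3.5 there). Monsaingeon, Tamanini and Vorotnikov \cite[Section 5]{MTV23} treat the dynamical problem in metric spaces by $\Gamma$-convergence and compactness of minimizers.

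On the static side, Carlier, Pegon and Tamanini \cite[Section 2]{CPT23}, building on \cite{CL20}, combine the Fredholm alternative with the implicit function theorem. They show that the value of entropic optimal transport is analytic in the regularization parameter, and observe that it is analytic in the cost function too. Applied to the cost $-\log\hp_T$, this heavier method gives more regularity than is claimed here.

The proof below omits the study of the optimizers altogether. It uses no compactness or stability argument and no linearization.

\paragraph{Organization of the paper.} The theorem is stated in Section \ref{sec:statement}. Section \ref{sec:prelim} recalls the background, and Section \ref{sec:proof} contains the proof. Formula \eqref{eq:bb} and the explicit form of the entropic interpolation are taken as known in \cite{CT21}. Since the references above work under other hypotheses than \eqref{H1}, we verify both in Appendix \ref{app}.

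\subsection{The derivatives of the entropic cost}\label{sec:statement}

The following statement contains \cite[Theorem 1.1]{CT21}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1} and \eqref{H2}. Then $T\mapsto\sE_T$ is locally Lipschitz on $(0,\infty)$, and:
\begin{itemize}
\item[(i)] $T\mapsto\sC_T$ belongs to $C^1((0,\infty))$, is twice differentiable a.e., and
\[
\frac{\De}{\De T}\sC_T=-\sE_T,\qquad\forall T>0;
\]
\item[(ii)] $T\mapsto T\sC_T$ has the same regularity. For every $T>0$,
\begin{equation}\label{eq:first}
\begin{split}
\frac{\De}{\De T}(T\sC_T)&=\sC_T-T\sE_T\\
&=\frac12\Big(\cH(\mu\,|\,\mm)+\cH(\nu\,|\,\mm)\Big)+\frac14\int_0^T\!\!\int|\nabla\log\bar\rho^T_t|^2\bar\rho^T_t\,\De\mm\De t,
\end{split}
\end{equation}
and for a.e.\ $T>0$,
\begin{equation}\label{eq:second}
\frac{\De^2}{\De T^2}(T\sC_T)=-2\sE_T-T\frac{\De}{\De T}\sE_T=\frac14\frac{\De}{\De T}\int_0^T\!\!\int|\nabla\log\bar\rho^T_t|^2\bar\rho^T_t\,\De\mm\De t.
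\end{equation}
\end{itemize}
\end{theorem}

The proof gives an explicit local Lipschitz constant for $\sE_T$, which depends on $\mu$ and $\nu$ only through their supports.

\section{Preliminaries}\label{sec:prelim}

Everything recalled here about the Schr\"odinger problem concerns a single, fixed value of $T$. Function spaces are taken with respect to $\mm$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$.

\paragraph{The semigroup and its kernel.} We refer to \cite{BGL14,Grigoryan09} for the following facts. The space $C_c^\infty(M)$ is dense in $W^{1,2}$, and $\sfL$ is the self-adjoint operator for which
\begin{equation}\label{eq:ibp}
\langle\phi,\sfL h\rangle=-\frac12\int\nabla\phi\cdot\nabla h\,\De\mm,\qquad\forall\phi\in W^{1,2},\ h\in D(\sfL).
\end{equation}
Each $\sfP_t$ is symmetric and contracts every $L^p$. For $h\in L^2$, the curve $t\mapsto\sfP_th$ is continuous from $[0,\infty)$ to $L^2$ and smooth from $(0,\infty)$ to $D(\sfL)\subset W^{1,2}$, with derivative $\sfL\sfP_th$. The only regularity we require of the kernel is that
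\begin{equation}\label{eq:kernel}
\hp_t>0\quad\text{and}\quad\hp_t,\ \partial_t\hp_t,\ \partial_t^2\hp_t\ \text{ are continuous on }(0,\infty)\times M\times M.
\end{equation}
This is classical.\footnote{It is usually stated for smooth $U$, but $U\in C^2$ suffices. Continuity and positivity of $\hp_t$ follow from the local parabolic Harnack inequality \cite{Moser64} and connectedness. For the time derivatives, write $\hp_t(x,y)=\langle\hp_\varepsilon(x,\cdot),\sfP_{t-2\varepsilon}\hp_\varepsilon(y,\cdot)\rangle$ for $t>2\varepsilon$. The map $x\mapsto\hp_\varepsilon(x,\cdot)\in L^2$ is continuous because $\langle\hp_\varepsilon(x,\cdot),\hp_\varepsilon(x',\cdot)\rangle=\hp_{2\varepsilon}(x,x')$, and $t\mapsto\sfP_t$ is smooth in operator norm on $(0,\infty)$ by the spectral theorem.}

\paragraph{The $(f,g)$-decomposition.} We use Beurling's existence theorem \cite{Beurling60} (see also \cite[Corollary 2.6]{GNB22}): \emph{if $k$ is continuous and positive on $K$, there are positive Borel functions $a,b$ such that $a(x)b(y)k(x,y)\,\mu(\De x)\nu(\De y)$ belongs to $\Pi(\mu,\nu)$.} Since $k$ lies between two positive constants, $a$ and $b$ are integrable. The marginal conditions $1/a=\int k(\cdot,y)b(y)\,\nu(\De y)$ and $1/b=\int k(x,\cdot)a(x)\,\mu(\De x)$ then show that they too lie between two positive constants.

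Take $k=\hp_T$ and set $f^T:=a\rho$, $g^T:=b\sigma$. These functions are bounded and compactly supported, with $\log f^T\in L^1(\mu)$ and $\log g^T\in L^1(\nu)$. They satisfy
\begin{equation}\label{eq:system}
\pi^T:=(f^T\otimes g^T)\,R_{0,T}\in\Pi(\mu,\nu),\qquad\text{that is,}\qquad\rho=f^T\sfP_Tg^T,\quad\sigma=g^T\sfP_Tf^T.
\end{equation}
Any $\pi\in\Pi(\mu,\nu)$ is concentrated on $\{\rho\otimes\sigma>0\}=\{f^T\otimes g^T>0\}$, so that, as in \cite{Csiszar75},
\[
\cH(\pi\,|\,R_{0,T})=\cH(\pi\,|\,\pi^T)+\int\log f^T\,\De\mu+\int\log g^T\,\De\nu .
\]
Hence $\pi^T$ is indeed the unique minimizer in \eqref{eq:cost}, and
\begin{equation}\label{eq:value}
\sC_T=\int\log f^T\,\De\mu+\int\log g^T\,\De\nu=\int\log(f^T\otimes g^T)\,\De\pi,\qquad\forall\pi\in\Pi(\mu,\nu).
\end{equation}

\paragraph{The entropic interpolation.} Put $u_t:=\sfP_tf^T$ and $w_t:=\sfP_{T-t}g^T$. The minimizer of $\sA$ is given by
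\begin{equation}\label{eq:interp}
\bar\rho^T_t=u_tw_t,\qquad\bar v^T_t=\frac12\big(\nabla\log w_t-\nabla\log u_t\big),
\end{equation}
see \cite{GT20} or Appendix \ref{app}.

\section{Proof of the main result}\label{sec:proof}

The proof rests on two lemmas. The first bounds the increment of the cost from both sides in terms of $\pi^T$ alone.

\begin{lemma}\label{lem:sandwich}
For all $S,T>0$,
\begin{equation}\label{eq:sandwich}
\int\frac{\hp_T-\hp_S}{\hp_T}\,\De\pi^T\ \le\ \sC_S-\sC_T\ \le\ \int\frac{\hp_T-\hp_S}{\hp_S}\,\De\pi^T.
\end{equation}
\end{lemma}

\begin{proof}
The coupling $\pi^T$ is a competitor for $\sC_S$. Since $\log z\le z-1$,
\[
\sC_S-\sC_T\le\cH(\pi^T\,|\,R_{0,S})-\cH(\pi^T\,|\,R_{0,T})=\int\log\frac{\hp_T}{\hp_S}\,\De\pi^T\le\int\frac{\hp_T}{\hp_S}\,\De\pi^T-1.
\]
For the other bound, express both costs by \eqref{eq:value} with $\pi=\pi^S$:
\[
\sC_T-\sC_S=\int\log\frac{f^T\otimes g^T}{f^S\otimes g^S}\,\De\pi^S\le\int\frac{f^T\otimes g^T}{f^S\otimes g^S}\,\De\pi^S-1=\int\frac{\hp_S}{\hp_T}\,\De\pi^T-1.
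\]
The last step holds because, by \eqref{eq:system}, both integrals equal $\int f^T\otimes g^T\,\De R_{0,S}$.
\end{proof}

The two bounds in \eqref{eq:sandwich} have the same derivative in $S$ at $S=T$. The second lemma identifies it as $-\sE_T$.

\begin{lemma}\label{lem:energy}
For every $t\in(0,T)$ the integral in \eqref{eq:energy} converges absolutely, and
\begin{equation}\label{eq:static}
\sE_T=\int\frac{\partial_T\hp_T}{\hp_T}\,\De\pi^T.
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{eq:interp} and expanding the squares, we see that the integrand in \eqref{eq:energy} is $-\frac12\nabla u_t\cdot\nabla w_t\in L^1$. By \eqref{eq:ibp} and the symmetry of $\sfP_t$, its integral equals
\[
\langle\sfP_tf^T,\sfL\sfP_{T-t}g^T\rangle=\frac{\De}{\De S}\Big|_{S=T}\langle f^T,\sfP_Sg^T\rangle=\int(f^T\otimes g^T)\,\partial_T\hp_T\,\De(\mm\otimes\mm),
\]
which is the right-hand side of \eqref{eq:static}. Differentiation under the integral is justified by \eqref{eq:kernel}, as $f^T\otimes g^T$ is bounded and supported in $K$.
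\end{proof}

It remains to apply Taylor's formula to the kernel.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a compact interval $J\subset(0,\infty)$. By \eqref{eq:kernel}, the constants
\[
A_j:=\frac{\max_{J\times K}|\partial_t^j\hp_t|}{\min_{J\times K}\hp_t},\qquad j=1,2,
\]
are finite. For $S,T\in J$ we have, on $K$,
\[
\Big|\frac{\hp_T-\hp_S}{\hp_T}+(S-T)\frac{\partial_T\hp_T}{\hp_T}\Big|\le\frac{A_2}{2}(S-T)^2,
\]
while the two integrands in \eqref{eq:sandwich} differ by $(\hp_T-\hp_S)^2/(\hp_S\hp_T)\le A_1^2(S-T)^2$. Since $\pi^T$ is a probability measure on $K$, Lemmas \ref{lem:sandwich} and \ref{lem:energy} give
\begin{equation}\label{eq:taylor}
\big|\sC_S-\sC_T+(S-T)\sE_T\big|\le\Lambda(S-T)^2,\qquad\forall S,T\in J,
\end{equation}
where $\Lambda:=A_1^2+A_2/2$. As $J$ is arbitrary, $\frac{\De}{\De T}\sC_T=-\sE_T$ for every $T>0$. Exchanging $S$ and $T$ in \eqref{eq:taylor} and adding the two estimates, we get
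\[
|\sE_S-\sE_T|\le2\Lambda|S-T|,\qquad\forall S,T\in J.
\]
So the energy is locally Lipschitz, hence continuous and a.e.\ differentiable. This proves (i).

The regularity of $T\sC_T$ and the first equality in \eqref{eq:first} follow by the product rule. For the second equality, integrate \eqref{eq:energy} over $t\in(0,T)$ and subtract the result from \eqref{eq:bb}. Finally, \eqref{eq:second} is the derivative of \eqref{eq:first} at any $T$ where the energy is differentiable.
\end{proof}

\begin{remark}
The ingredients are familiar. The upper bound in \eqref{eq:sandwich} is the easy half of any envelope argument, akin to the Gibbs--Bogoliubov inequality. The lower bound is weak duality for the problem at time $S$, tested with the potentials of time $T$. Difference quotients with respect to the marginals are bounded by means of suboptimal potentials in \cite{Feydy19}, where one concludes through the convergence of the potentials. The passage from \eqref{eq:taylor} to a Lipschitz derivative is the principle that a function which is both semiconcave and semiconvex is $C^{1,1}$ \cite{CS04}. What shortens the proof is that $f^S$ and $g^S$ cancel from the lower bound, which leaves two bounds that agree to first order.\fr
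\end{remark}

\begin{remark}
Formula \eqref{eq:static} turns pointwise bounds on the kernel into bounds on the energy. For instance, if $U=0$, $\mathrm{Ric}\ge0$ and $n=\dim M$, the Li--Yau inequality $\partial_t\log\hp_t\ge-n/(2t)$ \cite{LY86} gives $\sE_T\ge-n/(2T)$. Up to normalization, this is an estimate of Clerc, Conforti and Gentil \cite{CCG23}.\fr
\end{remark}

\appendix

\section{On the Benamou--Brenier formulation}\label{app}

Here we check the known facts \eqref{eq:bb} and \eqref{eq:interp} under \eqref{H1} and \eqref{H2} alone. The methods are standard: the semigroup interpolation of Bakry and \'Emery \cite{BGL14}, the verification argument of stochastic control (compare \cite{CGP16}), and a shift by $\delta>0$ as in \cite{GLRT20}. The time $T$ is fixed, and $u_t,w_t$ are as in Section \ref{sec:prelim}. Both are bounded, and $\partial_tu_t=\sfL u_t$, $\partial_tw_t=-\sfL w_t$ on $(0,T)$.

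\begin{prop}
The pair defined by \eqref{eq:interp} is admissible and satisfies \eqref{eq:bb}. It is the only admissible minimizer of $\sA$, velocities being identified when they agree $\bar\rho_t\,\De\mm\De t$-a.e.
\end{prop}

\begin{proof}
For any pair $(\bar\rho,\bar v)$ set $b_t^\pm:=\frac12\nabla\log\bar\rho_t\pm\bar v_t$, so that
\begin{equation}\label{eq:split}
\sA(\bar\rho,\bar v)=\frac14\int_0^T\!\!\int\big(|b^+_t|^2+|b^-_t|^2\big)\bar\rho_t\,\De\mm\De t.
\end{equation}
For the pair \eqref{eq:interp}, $b^+=\nabla\log w$ and $b^-=\nabla\log u$. Time reversal exchanges $(b^+,w,\mu)$ with $(b^-,u,\nu)$, so it is enough to compute with $b^+$. Note also that, by \eqref{eq:system} and \eqref{eq:value},
\begin{equation}\label{eq:boundary}
\int\log w_T\,\De\nu-\int\log w_0\,\De\mu=\sC_T-\cH(\mu\,|\,\mm),
\end{equation}
with both integrals finite.

\smallskip
\emph{Step 1: the action of \eqref{eq:interp}.} Let $\Phi(z):=(z+\delta)\log(z+\delta)-\delta\log\delta$. For $t\in(0,T)$, both $\Phi(w_t)$ and $u_t\Phi'(w_t)$ belong to $W^{1,2}$, and \eqref{eq:ibp} yields
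\[
\frac{\De}{\De t}\int u_t\Phi(w_t)\,\De\mm=\langle\Phi(w_t),\sfL u_t\rangle-\langle u_t\Phi'(w_t),\sfL w_t\rangle=\frac12\int u_t\frac{|\nabla w_t|^2}{w_t+\delta}\,\De\mm.
\]
Integrate over $(0,T)$ and let $\delta\downarrow0$. On the right we use monotone convergence. On the left, $\Phi(z)\to z\log z$ uniformly on bounded sets and $u_0,u_T\in L^1$, so the limit is \eqref{eq:boundary}. Therefore
\[
\frac12\int_0^T\!\!\int|\nabla\log w_t|^2\bar\rho^T_t\,\De\mm\De t=\sC_T-\cH(\mu\,|\,\mm).
\]
Averaging this with its time reversal gives \eqref{eq:bb}, by \eqref{eq:split}.

\smallskip
\emph{Step 2: admissibility.} The curve $\bar\rho^T_t=u_tw_t$ is uniformly bounded and continuous in $L^1$. By \eqref{eq:system} it joins $\rho$ to $\sigma$ and has mass $\langle f^T,\sfP_Tg^T\rangle=1$. For $\phi\in C_c^\infty(M)$ and $t\in(0,T)$, \eqref{eq:ibp} gives
\[
\frac{\De}{\De t}\int\phi\,u_tw_t\,\De\mm=\frac12\int\nabla\phi\cdot(u_t\nabla w_t-w_t\nabla u_t)\,\De\mm=\int\nabla\phi\cdot\bar v^T_t\,\bar\rho^T_t\,\De\mm.
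\]
The action is finite by Step 1, so this can be integrated in time to give \eqref{eq:ce}.

\smallskip
\emph{Step 3: optimality.} Let $(\bar\rho,\bar v)$ be admissible with finite action. As $\bar\rho$ is bounded, $t\mapsto\bar\rho_t$ is weakly continuous in $L^2$, and $\bar\rho\bar v$ and $\nabla\bar\rho$ are square integrable on $(0,T)\times M$. By density, \eqref{eq:ce} holds for all $\phi\in W^{1,2}$. The curve $\varphi_t:=\log(1+w_t/\delta)$ is continuous in $L^2$ on $[0,T]$; on $(0,T)$ it is $C^1$ in $L^2$ and continuous in $W^{1,2}$. The identity
\[
\langle\varphi_t,\bar\rho_t\rangle-\langle\varphi_s,\bar\rho_s\rangle=\langle\varphi_t-\varphi_s,\bar\rho_t\rangle+\int_s^t\!\!\int\nabla\varphi_s\cdot\bar v_r\,\bar\rho_r\,\De\mm\De r
\]
shows that the continuous function $t\mapsto\langle\varphi_t,\bar\rho_t\rangle$ is locally absolutely continuous on $(0,T)$. Together with \eqref{eq:ibp}, it gives for a.e.\ $t$
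\[
\begin{split}
\frac{\De}{\De t}\langle\varphi_t,\bar\rho_t\rangle&=-\Big\langle\frac{\bar\rho_t}{w_t+\delta},\sfL w_t\Big\rangle+\int\nabla\varphi_t\cdot\bar v_t\,\bar\rho_t\,\De\mm\\
&=\int\Big(b^+_t\cdot\nabla\varphi_t-\frac12|\nabla\varphi_t|^2\Big)\bar\rho_t\,\De\mm=\frac12\int\big(|b^+_t|^2-|b^+_t-\nabla\varphi_t|^2\big)\bar\rho_t\,\De\mm.
\end{split}
\]
The integral over $(0,T)$ of the left-hand side is $\int\log(w_T+\delta)\,\De\nu-\int\log(w_0+\delta)\,\De\mu$, which tends to \eqref{eq:boundary} as $\delta\downarrow0$. By Fatou's lemma,
\[
\frac12\int_0^T\!\!\int|b^+_t|^2\bar\rho_t\,\De\mm\De t\ge\sC_T-\cH(\mu\,|\,\mm)+\frac12\int_0^T\!\!\int|b^+_t-\nabla\log w_t|^2\bar\rho_t\,\De\mm\De t.
\]
Averaging with the time-reversed inequality and using Step 1, we obtain
\[
\sA(\bar\rho,\bar v)\ge\sA(\bar\rho^T,\bar v^T)+\frac14\int_0^T\!\!\int\big(|b^+_t-\nabla\log w_t|^2+|b^-_t-\nabla\log u_t|^2\big)\bar\rho_t\,\De\mm\De t.
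\]
Thus \eqref{eq:interp} is a minimizer.

\smallskip
\emph{Step 4: uniqueness.} If $(\bar\rho,\bar v)$ is also a minimizer, the last integral vanishes. So, for a.e.\ $t$, we have $\bar v_t=\bar v^T_t$ and $\nabla\bar\rho_t=\bar\rho_t\nabla\log\bar\rho^T_t$ a.e.\ on $\{\bar\rho_t>0\}$. The second identity also holds a.e.\ on $\{\bar\rho_t=0\}$, where both sides vanish. By \eqref{eq:kernel}, $\bar\rho^T_t$ is locally bounded away from zero, so $\bar\rho_t/\bar\rho^T_t$ is locally Sobolev with zero gradient. Since $M$ is connected and both densities have mass one, $\bar\rho_t=\bar\rho^T_t$. Weak continuity extends this to every $t$.
\end{proof}

\end{document}
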